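\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Og}{\mathbf{Og}}
\newcommand{\FOg}{\mathbf{FOg}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\SNC}{\mathbf{SNC}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\wh}{\widehat}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

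\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The filtered Ogus realisation via Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the filtered Ogus realisation of Voevodsky motives over a number field, due to Chiarellotto, Lazda and Mazzari. Frobenius is constructed only for smooth varieties, and weights are checked only for smooth projective ones. Compatibility with $1$-motives follows from a computation with invariant differentials.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field and $X$ a variety over $K$. For almost every finite place $v$, the space $H^i_\dR(X/K)\otimes K_v$ can be computed in characteristic $p$, and so carries a Frobenius. The Ogus category $\Og(K)$ records this structure. Its full subcategory $\FOg(K)$ consists of the objects that have a weight filtration defined over $K$ (see \S\ref{sec:og}).

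Andreatta, Barbieri-Viale and Bertapelle \cite{ABB} defined a fully faithful functor
\[
T_\FOg:\mathcal M_{1,\Q}\to\FOg(K)
\]
on $1$-motives up to isogeny. Chiarellotto, Lazda and Mazzari \cite{CLM} extended it along the embedding $\iota:\mathcal M_{1,\Q}\to\DM_{gm}(K)$ into Voevodsky's geometric motives. We give a simpler proof of their theorem.

\begin{thm}\label{main}
There is a covariant tensor triangulated functor
\[
R_\FOg:\DM_{gm}(K)\to D^b(\FOg(K))
\]
with the following properties.
\begin{enumerate}
\item For every variety $X$, the dual of $H^{-i}(R_\FOg M(X))$ is $H^i_\dR(X/K)$ with its crystalline Frobenii, functorially in $X$. The same holds for pairs.
\item The functors $R_\FOg\circ\iota$ and $T_\FOg$ are naturally isomorphic.
\end{enumerate}
\end{thm}

The proof in \cite{CLM} goes through Nori motives, following D\'eglise--Nizio\l{} \cite{DN}. It therefore needs a weight filtration on the cohomology of every pair of possibly singular varieties. This is obtained from simplicial resolutions, weight spectral sequences in de Rham and rigid cohomology, and mixed Hodge theory. Part (2) is then approached through Picard $1$-motives and the theory of Nori $1$-motives \cite{AyB}.

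Our construction uses none of these. We first ignore weights. Crystalline cohomology gives a realisation in a category $\sD$ of complexes with a Frobenius up to homotopy, and all the axioms for this are checked in de Rham cohomology. It remains to lift the realisation along $D^b(\FOg(K))\to\sD$. This functor is not full, because $\FOg(K)$ is not closed under extensions in $\Og(K)$. The main observation is that \emph{it is an equivalence on pure complexes} (Proposition~\ref{pure}). The only extensions that occur between pure complexes have a subobject of lower weight than the quotient, and these have an obvious weight filtration. Chow motives have pure realisations, and a functor on $\DM_{gm}(K)$ is freely determined by its restriction to them, so the lift exists. For (2), we identify both realisations with a space of invariant differentials.

The price is the language of $\infty$-categories, needed for the two universal properties of motives recalled in \S\ref{sec:univ}. The first is due to Robalo \cite{Rob}; its use for enriched realisations follows Cisinski--D\'eglise \cite{CD12} and Drew \cite{Dre}. The second comes from Bondarko's weight structure \cite{Bon}, in the form given by Sosnilo \cite{Sos} and Aoki \cite{Aok}. The category $\sD$ is modelled on Beilinson's Hodge complexes \cite{Bei86}, and Ext groups in $\FOg(K)$ were computed by Chiarellotto--Mazzari \cite{CM}. The description of $H^1$ by invariant forms on a universal extension is classical \cite{MM,Del}.

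\subsection{Notations and conventions}
The letter $v$ denotes a finite place of $K$ unramified over $\Q$. We write $K_v$, $\cO_v$ and $k_v$ for the completion, its integers and its residue field, $\sigma_v$ for the Frobenius of $K_v$, and $q_v=p_v^{n_v}$ for the order of $k_v$. Varieties are separated, reduced and of finite type, and $\Sm_K$ is the category of smooth ones.

Motives have rational coefficients; for integral motives, first tensor with $\Q$. Derived categories and categories of motives are regarded as stable $\infty$-categories \cite{HA}, and $\DM(K)=\Ind\DM_{gm}(K)$. A \emph{tensor functor} is a symmetric monoidal functor, and $\CAlg$ denotes $E_\infty$-algebras.

\section{The Ogus categories}\label{sec:og}

Put $A=\prod_vK_v/\bigoplus_vK_v$, with its automorphism $\sigma=(\sigma_v)$, and write $V_A=V\otimes_KA$. An object of $\Og(K)$ is a finite dimensional $K$-vector space $V$ with an $A$-linear isomorphism $\phi:\sigma^*V_A\to V_A$. Morphisms are $K$-linear maps commuting with $\phi$. Giving $\phi$ amounts to giving a $\sigma_v$-linear automorphism $\phi_v$ of $V\otimes K_v$ for almost all $v$, so this is the category of \cite{ABB}.

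An object is \emph{pure of weight $i$} if, for almost all $v$, the eigenvalues of $\phi_v^{n_v}$ are algebraic numbers all of whose conjugates have absolute value $q_v^{i/2}$. A \emph{weight filtration} is a finite increasing filtration by subobjects whose $i$th graded piece is pure of weight $i$. The objects admitting one form the full tensor subcategory $\FOg(K)$. The filtration is unique, all morphisms are strict, and $\FOg(K)$ is abelian \cite[Lemma 1.3.2]{ABB}.

\begin{lem}[cf.\ \cite{CM}]\label{hered}
In $\FOg(K)$ we have $\Ext^m=0$ for $m\geq2$.
\end{lem}

\begin{proof}
A Yoneda $2$-extension of $V$ is the splice of an extension $0\to I\to U\to V\to0$ with an exact sequence ending in a surjection $J\to I$. It is trivial if $U$ lifts to an extension of $V$ by $J$. By strictness we may write $U=I\oplus V$ as a filtered vector space, and choose a filtered $K$-linear section $s:I\to J$. Then
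\[
\phi_U=\begin{pmatrix}\phi_I&h\\0&\phi_V\end{pmatrix}
\]
with $h$ filtered. The filtered space $J\oplus V$ with Frobenius
$\left(\begin{smallmatrix}\phi_J&sh\\0&\phi_V\end{smallmatrix}\right)$
is the required lift. Thus $\Ext^2=0$, and the higher Yoneda groups vanish with it.
\end{proof}

\subsection{Frobenius complexes}
Let $\sD$ be the $\infty$-category of pairs $(C,\phi)$, where $C\in\Perf(K)$ is a perfect complex and $\phi:\sigma^*C_A\simeq C_A$ is an equivalence in $\Perf(A)$. It is the equaliser of two exact tensor functors $\Perf(K)\rightrightarrows\Perf(A)$. Hence it is stable, idempotent complete and symmetric monoidal, and all its objects are dualisable. The forgetful functor to $\Perf(K)$ is an exact conservative tensor functor. The mapping spectrum from $(C,\phi)$ to $(C',\phi')$ is the fibre of
\begin{equation}\label{map}
R\Hom_K(C,C')\to R\Hom_A(\sigma^*C_A,C'_A),\qquad f\mapsto f\phi-\phi'\sigma^*(f).
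\end{equation}

A bounded complex in $\FOg(K)$ defines an object of $\sD$. This construction respects tensor products and cones, and inverts quasi-isomorphisms. It therefore gives an exact tensor functor
\[
\rho:D^b(\FOg(K))\to\sD .
\]

Each cohomology group of an object $C$ of $\sD$ lies in $\Og(K)$, and
\begin{equation}\label{split}
C\simeq\bigoplus_iH^i(C)[-i]\quad\text{in }\sD .
\end{equation}
Indeed, the underlying complex splits because $K$ is a field. Then $\phi$ is a map between bounded complexes of free $A$-modules with zero differential, so it is given degree by degree.

By \eqref{map} and \eqref{split}, $\Og(K)$ is the full subcategory of $\sD$ of objects with cohomology in degree $0$. This subcategory is closed under extensions, so for $V,V'\in\Og(K)$ we obtain
\begin{equation}\label{ext}
\Hom_\sD(V,V'[m])=
\begin{cases}\Ext^m_{\Og(K)}(V,V')&m=0,1,\\0&\text{otherwise.}\end{cases}
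\end{equation}

\subsection{Pure complexes}

\begin{dfn}
An object of $\sD$ or of $D^b(\FOg(K))$ is a \emph{pure complex} if it is equivalent to a finite sum $\bigoplus_iV_i[-i]$ with $V_i$ pure of weight $i$.
\end{dfn}

Pure complexes are closed under sums, tensor products and duals. By \eqref{split}, purity in $\sD$ can be read off from cohomology.

\begin{prop}\label{pure}
The functor $\rho$ restricts to a tensor equivalence between the full $\infty$-subcategories of pure complexes.
\end{prop}

\begin{proof}
Essential surjectivity is clear. Let $V$ and $V'$ be pure of weights $j$ and $i$. In either category, $\pi_n$ of the space of maps $V[-j]\to V'[-i]$ is $\Hom(V,V'[j-i-n])$. So we must show that
\[
\Ext^m_{\FOg(K)}(V,V')\to\Hom_\sD(V,V'[m])
\]
is bijective for $m\leq j-i$. For $m\neq0,1$ both sides vanish, by Lemma~\ref{hered} and \eqref{ext}. For $m=0$ this is the fullness of $\FOg(K)$ in $\Og(K)$. If $m=1$ then $i<j$. Every extension $0\to V'\to U\to V\to0$ in $\Og(K)$ then has the weight filtration $V'\subset U$, so the two groups of extensions coincide.
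\end{proof}

\section{Realisation \`a la Robalo and Bondarko}\label{sec:univ}

In this section $\sC$ is a small, $\Q$-linear, idempotent complete stable $\infty$-category, with a symmetric monoidal structure that is exact in each variable. Both $\sD$ and $D^b(\FOg(K))$ are examples (see \cite{BS} for idempotent completeness of the latter).

\subsection{Extension from smooth varieties}

\begin{thm}[Robalo, Morel, Cisinski--D\'eglise]\label{robalo}
Let $h:\Sm_K\to\sC$ be a tensor functor such that:
\begin{enumerate}
\item $h(\varnothing)=0$, and $h$ takes elementary Nisnevich squares to pushouts;
\item $h(\mathbb A^1)\to h(\Spec K)$ is an equivalence;
\item the cofibre $T$ of $h(\infty)\to h(\mathbb P^1)$ is invertible, and the symmetry of $T\otimes T$ is homotopic to the identity.
\end{enumerate}
Then there is an exact tensor functor $R:\DM_{gm}(K)\to\sC$ with $R\circ M\simeq h$.
\end{thm}

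Indeed, \cite[Corollary 2.39]{Rob} extends $h$ to a colimit preserving tensor functor $\mathbf{SH}(K)\to\Ind\sC$. By \cite[Theorems 16.1.4 and 16.2.13]{CD19}, $\DM(K)$ is the direct factor of $\mathbf{SH}(K)_\Q$ on which the symmetry of $\mathbb P^1\wedge\mathbb P^1$ is the identity. So the functor factors through $\DM(K)$, and it takes the generators $M(X)(r)$ of $\DM_{gm}(K)$ into $\sC$.

\subsection{Extension from Chow motives}
Let $\sH\subset\DM_{gm}(K)$ be the full $\infty$-subcategory of finite sums of objects $M(X)(r)[2r]$, with $X$ smooth projective and $r\in\mathbb Z$. It is closed under tensor products. By \cite[Corollaries 3.5.5 and 4.2.6]{Voe}:
\begin{itemize}
\item[(a)] $\sH$ generates $\DM_{gm}(K)$ as a thick subcategory;
\item[(b)] $\Hom(P,Q[i])=0$ for $P,Q\in\sH$ and $i>0$.
\end{itemize}

\begin{prop}[cf.\ {\cite[Proposition 3.3]{Sos}, \cite[\S4]{Aok}}]\label{chow}
Every additive tensor functor $\sH\to\sC$ extends, uniquely up to equivalence, to an exact tensor functor $\DM_{gm}(K)\to\sC$.
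\end{prop}

\begin{proof}
Let $\mathscr P$ be the category of additive functors from $\sH^\op$ to spectra. The Yoneda functor $\sH\to\mathscr P$ is the universal additive tensor functor to a presentably symmetric monoidal stable $\infty$-category (\cite[4.8.1.10, 4.8.2.18]{HA}, \cite[\S2]{Aok}). Its image is a set of compact generators. The mapping spectra between them are connective, and their underlying spaces are the mapping spaces of $\sH$.

The induced functor $\mathscr P\to\DM(K)$ preserves the mapping spectra between these generators by (b), and sends them to compact generators by (a). It is therefore an equivalence. Now apply the universal property to $\Ind\sC$. By (a), the resulting functor takes $\DM_{gm}(K)$ into $\sC$.
\end{proof}

\section{Construction of the $\FOg$-valued realisation}

\subsection{Frobenius for smooth varieties}
Let $B$ be one of $K$, $\cO_v$ or $\cO_K[1/n]$. The category $\SNC(B)$ consists of pairs $(\ol X,D)$, with $\ol X$ smooth and proper over $B$ and $D$ a relative simple normal crossings divisor. Its morphisms are the maps $\ol X\to\ol X'$ taking $\ol X\setminus D$ into $\ol X'\setminus D'$.

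We use three standard facts. Let $\mathfrak X$ be a smooth quasi-compact $p_v$-adic formal $\cO_v$-scheme, with a relative simple normal crossings divisor $\mathfrak D$, possibly empty.
\begin{itemize}
\item[(C1)] The complex $R\Gamma(\mathfrak X,\Omega^\bullet(\log\mathfrak D))$ is the log crystalline cohomology of the special fibre \cite[Theorem 6.4]{Kat}. The comparison is given by the Poincar\'e lemma. It is an equivalence of $E_\infty$-algebras, natural for morphisms of log formal schemes, including $\sigma_v$-linear ones (see also \cite[\S1]{Bei13}). In particular this complex has a natural, multiplicative, $\sigma_v$-linear Frobenius $\phi_v$.
\item[(C2)] If $\mathfrak X$ is proper, then $\phi_v$ is invertible after inverting $p_v$ \cite[2.24]{HK}.
\item[(C3)] If $\mathfrak X$ is projective and $\mathfrak D=\varnothing$, then $H^i[1/p_v]$ is pure of weight $i$ \cite{KM}.
\end{itemize}

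Write $C(X)=R\Gamma(X,\Omega^\bullet_{X/K})$. This is a functor $\Sm_K^\op\to\CAlg(\Perf(K))$.

\begin{prop}\label{frob}
The functor $C$ lifts to $\CAlg(\sD)$. On generic fibres of pairs in $\SNC(\cO_K[1/n])$, the Frobenius of this lift is, naturally in the pair, the family $(\phi_v)$ given by \textup{(C1)}.
\end{prop}

\begin{proof}
We need an equivalence $\sigma^*C_A\simeq C_A$ of functors $\Sm_K^\op\to\CAlg(\Perf(A))$. Let $j:\SNC(K)\to\Sm_K$ send $(\ol X,D)$ to $\ol X\setminus D$. We first construct the equivalence after composing with $j$.

Let $n$ be divisible by the discriminant of $K$. Consider a pair over $\cO_K[1/n]$, and let $X$ be the complement of the divisor in its generic fibre. The log de Rham complex computes $C(X)$. By properness, (C1) and (C2), we get a natural multiplicative equivalence $\phi_v:\sigma_v^*(C(X)\otimes K_v)\simeq C(X)\otimes K_v$ for each $v\nmid n$. Since $C(X)$ is perfect,
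\[
C(X)\otimes_K\prod_{v\nmid n}K_v\simeq\prod_{v\nmid n}\bigl(C(X)\otimes_KK_v\bigr),
\]
and likewise after twisting by $\sigma$. Take the product of the $\phi_v$ and extend scalars to $A$. This gives the equivalence on $\SNC(\cO_K[1/n])$. Replacing $n$ by a multiple discards finitely many factors, which does not affect the result over $A$. By spreading out, $\SNC(K)$ is the colimit of the categories $\SNC(\cO_K[1/n])$ along a cofinal sequence of integers $n$. We thus get the equivalence on $\SNC(K)$.

To descend it to $\Sm_K$, it suffices to show that any functor $F$ on $\Sm_K^\op$ is the left Kan extension of $F\circ j$, for then restriction along $j$ is fully faithful. The value of this Kan extension at $X$ is the colimit of $F(jP)$ over all maps $X\to jP$. By Nagata and Hironaka, the compactifications of $X$ in $\SNC(K)$ form a nonempty cofiltered preordered set. The same is true of those on which a given map $X\to jP$ extends, as one sees by resolving the closure of its graph. Such an extension is unique, since $X$ is dense. The compactifications are therefore cofinal in the colimit. On them the diagram is constant with value $F(X)$, as required.
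\end{proof}

\begin{cor}\label{ROg}
There is an exact tensor functor $R_\Og:\DM_{gm}(K)\to\sD$ with $R_\Og M(X)\simeq C(X)^\vee$, naturally in $X\in\Sm_K$.
\end{cor}

\begin{proof}
A functor $\Sm_K^\op\to\CAlg(\sD)$ defines a lax tensor functor $\Sm_K^\op\to\sD$ \cite[2.4.3.18]{HA}. Equivalences and pushouts in $\sD$ are detected in $\Perf(K)$. By the K\"unneth formula in de Rham cohomology, $h=C^\vee$ is thus a tensor functor. Conditions (1) and (2) of Theorem~\ref{robalo} follow from Nisnevich descent and homotopy invariance of de Rham cohomology. Condition (3) holds because $T$ is a one-dimensional object of $\Og(K)$ placed in even degree.
\end{proof}

\subsection{Weights}
By (C3), $R_\Og M(X)$ is a pure complex when $X$ is smooth and projective. Taking $X=\mathbb P^1$ shows that $R_\Og(\Q(1)[2])$ is pure, and hence so is its dual. Thus $R_\Og$ takes $\sH$ to pure complexes.

By Proposition~\ref{pure}, the restriction $R_\Og|_\sH$ lifts along $\rho$ to an additive tensor functor $\sH\to D^b(\FOg(K))$. By Proposition~\ref{chow}, this lift extends to an exact tensor functor
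\[
R_\FOg:\DM_{gm}(K)\to D^b(\FOg(K)).
\]
The uniqueness in that proposition gives $\rho\circ R_\FOg\simeq R_\Og$. In particular, $R_\FOg$ and $R_\Og$ have the same cohomology objects. This completes the construction.

\subsection{Cohomology of varieties and pairs}
Forget Frobenius and extend by colimits to get $R_\dR:\DM(K)\to D(K)$. For $N\in\DM(K)$ put
\[
H^i_\dR(N)=H^{-i}(R_\dR N)^\vee .
\]
When $N$ is geometric, this is an object of $\FOg(K)$. For a morphism $Y\to X$, let $M(X,Y)$ be the cofibre of $M(Y)\to M(X)$.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
For smooth varieties, this is Proposition~\ref{frob} and Corollary~\ref{ROg}. For a general variety, $M(X)$ is geometric, and is the colimit of $M(X_\bullet)$ for any proper hypercover by smooth varieties (\cite[\S4.1]{Voe}, \cite[Theorem 16.1.2]{CD19}). Hence $H^i_\dR(M(X,Y))$ is the de Rham cohomology of the pair, as defined by such hypercovers. For fixed $i$, it is computed by a finite truncation, whose motive is geometric and maps to $M(X,Y)$. By Proposition~\ref{frob}, its Frobenius at almost all $v$ is the log crystalline Frobenius of any compactified model of this truncation.
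\end{proof}

\begin{rmk}
The long exact sequence of a triple lifts to $\FOg(K)$, since $R_\FOg$ is exact. In \cite{CLM} Frobenius is described using rigid cohomology. This gives the same operators, by Shiho's comparison with log crystalline cohomology \cite{Shi}. The weight filtrations then agree by uniqueness.
\end{rmk}

\section{Compatibility with the realisation for $1$-motives}

Let $\sM=[L\to G]$ be a $1$-motive over $K$, with $L$ a lattice, viewed as an \'etale group scheme, and $G$ a semi-abelian variety. Write $\ul L$ and $\ul G$ for the associated sheaves with transfers, tensored with $\Q$. Then $\iota\sM$ is the complex $[\ul L\to\ul G]$, with $\ul L$ in degree $0$ \cite{Org}.

We recall the definition of $T_\FOg$. Let $[u:L\to E]$ be the universal vector extension of $\sM$, with projection $\pi:E\to G$. It exists over any base and commutes with base change \cite[\S2]{AB}. The vector space underlying $T_\FOg(\sM)$ is $\Lie E$. Its dual is the space $\omega_E$ of invariant $1$-forms, and
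\begin{equation}\label{dim}
\dim\omega_E=\operatorname{rk}L+\dim H^1_\dR(G).
\end{equation}

Spread these objects out over $\cO_K[1/n]$, and use hats for $p_v$-adic completions over $\cO_v$, where $v\nmid2n$. The universal extension is crystalline (\cite[\S\S3--4]{AB}, see also \cite{ABe}). So the Frobenius of the special fibre of $\sM$ induces a homomorphism $\wh E\to\sigma_v^*\wh E$. The corresponding $\sigma_v$-linear endomorphism $\Phi$ of $\wh E$ satisfies
\begin{equation}\label{Phi}
\Phi\circ u=u\circ F_L,\qquad \pi\circ\Phi\equiv F_G\circ\pi\pmod{p_v}.
\end{equation}
Here $F_G$ is the absolute Frobenius of $G_{k_v}$, and $F_L$ is the unique lift of Frobenius to the \'etale formal scheme $\wh L$. The differential of $\Phi$ at the origin is the Verschiebung of the covariant crystalline realisation. In \cite{ABB} the Frobenius of $T_\FOg(\sM)$ is defined as its inverse. Equivalently, \emph{the Frobenius of $T_\FOg(\sM)^\vee\otimes K_v=\omega_E\otimes K_v$ is $\Phi^*$.}

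\subsection{Primitive classes}
Let $m,p_1,p_2:(G\times G,L\times L)\to(G,L)$ be the addition and the two projections. Call a class $c\in H^1_\dR(G,L)$ \emph{primitive} if $m^*c=p_1^*c+p_2^*c$. The tautological maps $\Q_{tr}(L)\to\ul L$ and $\Q_{tr}(G)\to\ul G$ define a morphism
\[
\alpha:M(G,L)\to\iota\sM[1]
\]
in $\DM(K)$, natural in $\sM$. On the level of complexes we have $\alpha m=\alpha p_1+\alpha p_2$.

\begin{lem}\label{prim}
We have $H^i_\dR(\iota\sM)=0$ for $i\neq0$. The map $\alpha^*$ identifies $H^0_\dR(\iota\sM)$ with the space of primitive classes in $H^1_\dR(G,L)$, and this space has the same dimension as $\omega_E$.
\end{lem}

\begin{proof}
The sheaf $\ul L$ is the cokernel of $m-p_1-p_2:\Q_{tr}(L\times L)\to\Q_{tr}(L)$. This presentation splits, because discrete Galois representations over $\Q$ are semisimple. So $H^*_\dR(\ul L)$ is $\Hom(L,\Ga)\subset\cO(L)$, in degree $0$.

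By \cite[Theorem 7.1.1]{AEH}, there is a decomposition $M(G)\cong\bigoplus_r\Sym^r\ul G$, natural in $G$, whose component for $r=1$ is the tautological map. Multiplication by $2$ on $G$ acts as $2^r$ on $\Sym^r\ul G$ and as $2^i$ on $H^i_\dR(G)$. So $H^*_\dR(\ul G)$ is $H^1_\dR(G)$, in degree $1$.

The vanishing follows, and we get a commutative diagram with exact rows
\[
\xymatrix@C=1.6em{
0\ar[r]&\Hom(L,\Ga)\ar[r]\ar@{^{(}->}[d]&H^0_\dR(\iota\sM)\ar[r]\ar[d]^{\alpha^*}&H^1_\dR(G)\ar[r]\ar@{=}[d]&0\\
0\ar[r]&\cO(L)/K\ar[r]&H^1_\dR(G,L)\ar[r]&H^1_\dR(G)\ar[r]&0.}
\]
Thus $\alpha^*$ is injective, and its image consists of primitive classes. The class of $g\in\cO(L)$ is primitive exactly when $g(x+y)-g(x)-g(y)$ is constant, that is, when $g-g(0)$ is additive. The diagram then shows that every primitive class is in the image. The dimension is given by the top row and \eqref{dim}.
\end{proof}

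An invariant form $\omega\in\omega_E$ is closed. Together with the zero function on $L$, it defines a class $[\omega]\in H^1_\dR(E,L)$. This class is primitive, because $m^*\omega=p_1^*\omega+p_2^*\omega$. As $\pi$ is a torsor under a vector group, $\pi^*:H^1_\dR(G,L)\to H^1_\dR(E,L)$ is an isomorphism, and likewise for the squares of these pairs. By Lemma~\ref{prim}, there is therefore a unique linear map
\[
\theta:\omega_E\to H^0_\dR(\iota\sM)\qquad\text{with}\qquad\pi^*\alpha^*\theta(\omega)=[\omega].
\]
It is natural in $\sM$, because $\alpha$ and the universal extension are.

\subsection{Comparison of the Frobenii}
Fix a finite subscheme $Z\subset L$ that contains $0$ and whose geometric points generate $L$. Spread it out to a finite \'etale scheme. Write $H^1(\wh G,\wh Z)$ and $H^1(\wh E,\wh Z)$ for the relative de Rham cohomology of the formal completions at $v$, with $p_v$ inverted. By (C1), these are also relative crystalline cohomology groups.

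\begin{lem}\label{inj}
The map $\omega_E\otimes K_v\to H^1(\wh E,\wh Z)$, $\omega\mapsto[\omega]$, is injective.
\end{lem}

\begin{proof}
Suppose $[\omega]=0$. After multiplying by a power of $p_v$, we have $\omega=df$ for some $f\in\cO(\wh E)$ vanishing on $\wh Z$. The function $m^*f-p_1^*f-p_2^*f$ has zero differential and vanishes at the origin, so its power series at the origin is zero. It is then zero itself, since $\wh E\times\wh E$ is smooth with integral special fibre. Thus $f$ is a homomorphism to $\Ga$. It kills $L$, because $Z$ generates $L$.

The restriction $\ell$ of $f$ to the vector group $\ker\pi$ is an additive power series in characteristic zero, hence is linear. Now work modulo $p_v^r$. The map $f$ splits the pushout of the universal extension along $\ell$, so $\ell=0$ by universality. Hence $f$ factors through a homomorphism $G\to\Ga$. This is zero, since multiplication by $p_v^r$ is faithfully flat on $G$ and zero on $\Ga$. As $r$ is arbitrary, $f=0$ and $\omega=0$.
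\end{proof}

\begin{prop}\label{comp}
The map $\theta$ is an isomorphism $T_\FOg(\sM)^\vee\cong H^0_\dR(\iota\sM)$ in $\FOg(K)$.
\end{prop}

\begin{proof}
For almost all $v$, consider the composite
\[
\kappa:H^0_\dR(\iota\sM)\otimes K_v\xrightarrow{\alpha^*}H^1_\dR(G,Z)\otimes K_v\to H^1(\wh G,\wh Z)\xrightarrow{\pi^*}H^1(\wh E,\wh Z),
\]
in which the middle arrow is completion. Completion commutes with $\pi^*$, so $\kappa\theta(\omega)=[\omega]$. Lemma~\ref{inj} shows that $\theta$ is injective, hence bijective by Lemma~\ref{prim}. It follows that $\kappa$ is injective.

We claim that $\kappa\phi_v=\Phi^*\kappa$ for almost all $v$. The first arrow commutes with Frobenius, because it comes from a morphism $M(G,Z)\to\iota\sM[1]$ of geometric motives. For the second, choose a compactification $(\ol G,D)$ of $G$ and spread out the morphism $(Z,\varnothing)\to(\ol G,D)$. By Proposition~\ref{frob}, the second arrow is restriction from the relative log crystalline cohomology of this morphism to the relative crystalline cohomology of $(G_{k_v},Z_{k_v})$. So it too commutes with Frobenius. Finally, \eqref{Phi} says that $\Phi$ is an endomorphism of the pair $(\wh E,\wh Z)$ whose reduction covers the Frobenius of $(G_{k_v},Z_{k_v})$. By (C1), $\pi^*\phi_v=\Phi^*\pi^*$. This proves the claim.

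For $\omega\in\omega_E\otimes K_v$ we now have
\[
\kappa\phi_v\theta(\omega)=\Phi^*[\omega]=[\Phi^*\omega]=\kappa\theta(\Phi^*\omega).
\]
Since $\kappa$ is injective, $\phi_v\theta=\theta\Phi^*$. Thus $\theta$ is an isomorphism in $\Og(K)$, and hence in the full subcategory $\FOg(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Lemma~\ref{prim}, $R_\FOg(\iota\sM)$ is concentrated in degree $0$. By Proposition~\ref{comp}, the transpose of $\theta$ identifies it with $T_\FOg(\sM)$. This is natural for morphisms of $1$-motives. Both functors are $\Q$-linear, so it is natural on $\mathcal M_{1,\Q}$.
\end{proof}

\begin{rmk}
A filtered isomorphism can commute with Frobenius on the graded pieces without commuting with Frobenius itself: take a nontrivial unipotent filtered automorphism of the vector space $K\oplus K(1)$. For this reason we treat the whole $1$-motive at once, rather than reduce to its graded pieces as in \cite[\S5]{CLM}.
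\end{rmk}

\end{document}
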